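\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\calc}{\mathcal C}
\newcommand{\calg}{\mathcal G}
\newcommand{\call}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\prg}[1]{\medskip\noindent{\slshape\sffamily #1}\par\smallskip}
\newcommand{\step}[1]{\smallskip\noindent{\slshape\sffamily Step #1.}}

\title[Sharp boundary uniqueness for $J$-holomorphic mappings]{Sharp Boundary Uniqueness and Blaschke-type Conditions for Pairs of $J$-Holomorphic Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
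We show that Privalov's uniqueness theorem holds for pairs of $J$-holomorphic discs in all almost complex structures of class $\calc^{1,\omega}$ if and only if $\omega$ satisfies Osgood's condition. In a structure on $\rr^4$ that is $\calc^{1,\alpha}$ for every $\alpha<1$, two distinct discs can be continuous up to the boundary and agree on the whole circle. We also show that the coincidence set of two bounded discs can violate the Blaschke condition, even for a polynomial $J$, and we find the optimal exponent of growth of its Blaschke sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two holomorphic functions in the unit disc $\Delta$ are equal as soon as they have the same non-tangential limits on a set of positive length. If they are bounded and distinct, the points where they agree form a Blaschke sequence. Both facts are proved by passing to the difference of the two functions, an operation that does not preserve $J$-holomorphicity.

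Ivashkovich and Rosay \cite{IR} proved the first fact for pairs of $J$-holomorphic mappings when $J\in\calc^{1,Lip}$. Their proof rests on the pluripolarity of $J$-complex submanifolds, due to Rosay \cite{Ro1,Ro2} for curves and to Elkhadhra \cite{E} in general. They asked whether Elkhadhra's theorem extends to Lipschitz structures, and noted that the classes $\calc^1$ and $\calc^{1,\alpha}$ were also undecided. They obtained the second fact when one of the mappings is constant, and posed the case of two arbitrary bounded mappings as a problem. We know of no later progress on these two questions; subsequent work such as \cite{Su} concerns boundary values of functions on almost complex manifolds. In this paper both questions are answered in the negative, and sharp substitutes are found.

\smallskip
A modulus of continuity $\omega$ is continuous, concave and non-decreasing, and vanishes only at $0$. The class $\calc^{k,\omega}$ consists of the functions whose $k$-th derivatives locally have modulus of continuity $O(\omega)$. As in \cite{IR}, a \emph{restricted non-tangential limit} at a point of $\pa\Delta$ is a limit within some conic neighborhood of the radius. We denote by $m$ the normalized length on $\pa\Delta$.

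\begin{thm}\label{priva}
Let $(X,J)$ be an almost complex manifold with $J\in\calc^{1,\omega}$, where
\begin{equation}\label{osgood}
\int_0\frac{dr}{\omega(r)}=+\infty .
\end{equation}
If two $J$-holomorphic mappings $u_1,u_2:\Delta\to X$ have equal restricted non-tangential limits on a set of positive length, then $u_1\equiv u_2$.
\end{thm}

Our main result is that Osgood's condition \eqref{osgood} is also necessary.

\begin{thm}\label{sharp}
Suppose that \eqref{osgood} fails. Then there is a structure $J\in\calc^{1,\omega}$ on $\rr^4$ with the following property. For every $\eps>0$ there are two distinct $J$-holomorphic mappings $u_1,u_2:\Delta\to\{|z|<\eps\}$, continuous on $\bar\Delta$, such that
\[
m\{\zeta\in\pa\Delta: u_1(\zeta)=u_2(\zeta)\}>1-\eps .
\]
If moreover
\begin{equation}\label{KO}
\int_0\frac{dr}{\sqrt{r\,\omega(r)\log(1/r)}}<+\infty ,
\end{equation}
they can be chosen to agree on the whole of $\pa\Delta$.
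\end{thm}

For example, let $\omega(r)=r\log^\gamma(1/r)$ near $0$. Boundary uniqueness holds for $0\le\gamma\le1$. For $\gamma>1$ even continuous boundary values on the whole circle do not determine a disc. So uniqueness fails in every class $\calc^{1,\alpha}$, $\alpha<1$, and a fortiori for Lipschitz structures.

\smallskip
We turn to coincidence sets. Following \cite{IR}, we call a $J$-holomorphic $u:\Delta\to X$ \emph{bounded} if $\overline{u(\Delta)}$ is compact and has a neighborhood carrying a strictly $J$-plurisubharmonic function. It is understood that this function is not identically $-\infty$ on $u(\Delta)$.

\begin{thm}\label{bla}
Let $J$ be Lipschitz-continuous and let $u_1,u_2:\Delta\to X$ be distinct bounded $J$-holomorphic mappings. Then their coincidence set $\{\zeta_k\}$ is discrete and, as $r\to1$,
\begin{equation}\label{growth}
\sum_{|\zeta_k|<r}(1-|\zeta_k|)+\int_{\pa\Delta}\log^+\frac1{\operatorname{dist}(u_1(r\zeta),u_2(r\zeta))}\,dm
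=o\Big(\log^{1/2}\frac1{1-r}\Big).
\end{equation}
\end{thm}

\begin{thm}\label{nobla}
There is a structure $J$ on $\rr^4$, with polynomial coefficients, such that for every $\gamma<\frac12$ the coincidence set of some pair of distinct bounded $J$-holomorphic mappings satisfies
\[
\limsup_{r\to1}\ \Big(\log\frac1{1-r}\Big)^{-\gamma}\sum_{|\zeta_k|<r}(1-|\zeta_k|)=+\infty .
\]
\end{thm}

\noindent{\slshape\sffamily Notes.} 1) Taking products extends Theorems \ref{sharp} and \ref{nobla} to all higher dimensions. In real dimension two the structures considered here are integrable.

\smallskip\noindent 2) Condition \eqref{osgood} is also the exact threshold for Elkhadhra's theorem, see Theorem \ref{polar} and the end of \S4.2. By \eqref{growth}, Privalov's theorem does hold in Lipschitz structures for bounded mappings that are H\"older continuous on $\bar\Delta$.

\smallskip\noindent 3) We do not decide whether \eqref{KO} is needed for agreement on the whole circle, nor whether $J$-complex \emph{curves} are pluripolar in Lipschitz structures.

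\smallskip\noindent 4) The examples are built by repeatedly attaching small discs to the boundary of a given disc. In the integrable case this method is due to Poletsky \cite{Po}, Bu and Schachermayer \cite{BS}, and Forstneri\v c and Globevnik \cite{FG}. For smooth almost complex structures see \cite{CST,BK}. We need a quantitative version for a special class of structures, which is proved in the Appendix. The structure in Theorem \ref{nobla} is the one introduced by Rosay \cite{Ro2} to rule out logarithmic poles.

\section{Pluripolarity and Privalov-type Theorem}

Throughout, $\pa=\pa/\pa\zeta$, $\db=\pa/\pa\bar\zeta$, and $C$ denotes various constants. An upper semi-continuous function is $J$-plurisubharmonic ($J$-psh) if it is subharmonic or identically $-\infty$ along each $J$-holomorphic disc. It is strictly $J$-psh if, locally, this persists under $\calc^2$-small perturbations. A closed set is locally complete pluripolar if it is locally the exact $-\infty$ set of a $J$-psh function $\not\equiv-\infty$.

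Recall that for Lipschitz $J$ the discs belong to $W^{2,p}_{loc}$ for all $p<\infty$, see \cite{ISh}. Differentiating $u_y=J(u)u_x$ gives $|\pa\db u|\le C|du|^2$ a.e. Hence, near the origin of any smooth chart,
\begin{equation}\label{ball}
\pa\db|u|^2\ge C^{-1}|du|^2 .
\end{equation}
Put $L(s)=e^s\omega(e^{-s})$. This function is non-decreasing, and \eqref{osgood} means that $\int^\infty ds/L(s)=+\infty$.

\prg{2.1. Defining functions}

\begin{lem}\label{defining}
Let $J\in\calc^{1,\omega}$ and let $V$ be a $J$-complex submanifold of class $\calc^{2,\omega}$ and complex codimension $k\ge1$. Near each point of $V$ there is a $\calc^{2,\omega}$ submersion $w$ into $\cc^k$ such that $V=\{w=0\}$ and $dw\circ J=i\,dw$ at the points of $V$.
\end{lem}

\begin{proof}
Take $\calc^{2,\omega}$ coordinates $(x,y)$, $y\in\rr^{2k}$, with $V=\{y=0\}$. Let $j(x)$ be the complex structure induced by $J$ on $TX/TV=\rr^{2k}$. Identify $\rr^{2k}$ with $\cc^k$ so that $j(0)=i$. Then $P(x)=\frac12(\mathrm{Id}-i\,j(x))$ is of class $\calc^{1,\omega}$, with $P(0)=\mathrm{Id}$ and $Pj=iP$. Let $P_l$ be its columns, and let $\varphi$ be a test function of integral one. We use the Whitney-type extension
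\[
w(x,y)=\sum_l w_l(x,y_l),\qquad w_l(x,t)=t\int P_l(x+t\xi)\varphi(\xi)\,d\xi .
\]
Integration by parts shows that each first derivative of $w_l$ has the form $\int P_l(x+t\xi)\tilde\varphi(\xi)\,d\xi$, with $\tilde\varphi=-\pa\varphi/\pa\xi_i$ or $\tilde\varphi=\varphi-\operatorname{div}(\xi\varphi)$. So $w\in\calc^{2,\omega}$. On $V$ we have $w=0$ and $dw=P(x)\,dy$.
\end{proof}

We record two identities for a non-vanishing map $W$ into $\cc^k$. Write $\pa W=a_0W+|W|a^\perp$ and $\db W=b_0W+|W|b^\perp$, with $a^\perp,b^\perp$ orthogonal to $W$. Put $\ell=\log|W|^2$. Direct differentiation gives $\pa\ell=a_0+\bar b_0$ and
\begin{align}
\pa\db\ell&=2\re\frac{\langle\pa\db W,W\rangle}{|W|^2}+|a^\perp|^2+|b^\perp|^2-2\re(a_0b_0)\label{id1}\\
&=2\re\pa b_0+|a^\perp|^2-|b^\perp|^2.\label{id2}
\end{align}
The first holds a.e.\ if $W\in W^{2,p}_{loc}$, $p>2$. By mollification, the second holds in the sense of distributions if $W$ is locally Lipschitz.

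\prg{2.2. Pluripolarity under Osgood's condition}

The next proof follows the scheme of \cite{Ro1,Ro2,E}, with the $\log\log$ singularity replaced by one adapted to $\omega$.

\begin{thm}\label{polar}
If $J\in\calc^{1,\omega}$ and \eqref{osgood} holds, then every closed $J$-complex submanifold $V$ of class $\calc^{2,\omega}$ and positive codimension is locally complete pluripolar.
\end{thm}

\begin{proof}
Take $w$ from Lemma \ref{defining}, on a neighborhood where $|w|<1/e$. The form $\beta=\frac12(dw+i\,dw\circ J)$ is of class $\calc^{1,\omega}$ and vanishes at the points of $V$. Hence $\beta=O(|w|)$, and $d\beta$ pulls back to zero on $V$. In the coordinates $(x,w)$ the coefficients of $dx_i\wedge dx_j$ in $d\beta$ are therefore $O(\omega(|w|))$, and the other coefficients are bounded.

Let $u$ be $J$-holomorphic and $W=w\circ u$. Then $u^*\beta=\db W\,d\bar\zeta$ and $u^*d\beta=\pa\db W\,d\zeta\wedge d\bar\zeta$, so
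\[
|\db W|\le C|W||du|,\qquad |\pa\db W|\le C|dW||du|+C\omega(|W|)|du|^2 .
\]
Where $W\ne0$, insert these bounds in \eqref{id1}. Use $|a_0|\le|\pa\ell|+C|du|$, and absorb $C|a^\perp||du|$ by means of $|a^\perp|^2$. For $s=-\log|W|$ this gives
\[
\pa\db s\le C|\pa s||du|+CL(s)|du|^2 .
\]

Put $M(s)=s+\int_s^{s+1}L$. Then $M\ge L$ and $M'\ge1$. Also $\int^\infty ds/M=+\infty$. Otherwise $s/M(s)\to0$ by monotonicity, so that $M(s)\le2L(s+1)$ for large $s$, contradicting \eqref{osgood}. With $\Theta(s)=\int_1^sdt/M(t)$ we obtain
\[
\pa\db\big(-\Theta(s)\big)\ge\frac{|\pa s|^2}{M^2}-C\frac{|\pa s|}{M}|du|-C|du|^2\ge-C'|du|^2 .
\]
By \eqref{ball}, for a large constant $B$ the function $\rho=-\Theta(-\log|w|)+B|z|^2$ is subharmonic along discs off $V$. It tends to $-\infty$ at $V$. Hence it is $J$-psh, with $-\infty$ set $V$.
\end{proof}

\prg{2.3. Proof of Theorem \ref{priva}}

We use the following case of the geometric inclusion theorem \cite[Theorem 3.1]{IR}. \emph{Let $V$ be a closed, locally complete pluripolar subset of $(X,J)$, with $J$ continuous. If a $J$-holomorphic $u:\Delta\to X$ has restricted non-tangential limits in $V$ on a set of positive length, then $u(\Delta)\subset V$.} By Theorem \ref{polar}, it applies to $u=(u_1,u_2)$ and the diagonal of $(X\times X,J\oplus J)$. \qed

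\section{Pushing the Boundary of a Disc}

\prg{3.1. A class of structures}

Let $A=(0,A_2,\dots,A_n):\cc^n\to\cc^n$ be locally of class $\calc^{1,1/2}$. The formula $J_A(z)v=iv-2i\bar v_1A(z)$ defines an almost complex structure, whose Cauchy--Riemann equation is
\begin{equation}\label{CR}
\db U=A(U)\,\overline{\pa U_1}.
\end{equation}
In particular $U_1$ is holomorphic. Solutions are of class $\calc^2$, and locally uniform limits of solutions are solutions. In the constructions below a \emph{disc} is a solution defined near $\bar\Delta$.

For $v\in\cc^n$ and a real $\calc^2$ function $\rho$ put
\begin{gather*}
D_v=\sum_j\Big(v_j\frac{\pa}{\pa z_j}+v_1\bar A_j\frac{\pa}{\pa\bar z_j}\Big),\\
\call_v\rho=\operatorname{Hess}\rho\,(D_v,\overline{D_v})+2\re\sum_j\rho_{z_j}\bar v_1D_vA_j .
\end{gather*}
Along a solution, $\pa(\rho\circ U)=D_v\rho$ and $\pa\db(\rho\circ U)=\call_v\rho$ with $v=\pa U$. Thus $\call$ is the Levi form. The following two lemmas are proved in the Appendix.

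\begin{lem}\label{small}
Let $p$ range over a bounded set, or over $\cc^n$ if $A$ and $dA$ are bounded. For small $a,b\in\cc^n$ with $b_1=0$ there is a solution of \eqref{CR} on $\bar\Delta$ of the form
\[
\calg(p,a,b;\xi)=p+a\xi+b\xi^2+\bar a_1\mathcal R(\xi),
\]
where $\mathcal R_1=0$, $\mathcal R(0)=0$ and $\|\mathcal R\|_{\calc^1(\bar\Delta)}\le C$. The map $\calg$ is $\calc^1$ in all its variables, with bounded derivatives. For $|\xi|=1$ and $\delta\to0$,
\begin{multline}\label{taylor}
\rho\big(\calg(p,\delta v,\delta^2b;\xi)\big)=\rho(p)+\delta^2\call_v\rho\\
+2\re\Big(\delta\xi D_v\rho+\delta^2\xi^2\big(Q_v\rho+\textstyle\sum_j b_j\rho_{z_j}\big)\Big)+o(\delta^2).
\end{multline}
Here $Q_v\rho$ is quadratic in $v$ and depends continuously on $p$ and on the $2$-jet of $\rho$. The remainder is uniform for $(p,v,b,\rho)$ in compact sets.
\end{lem}

\begin{lem}\label{glue}
Given $M$, there are $C,q\ge1$ with the following property. Let $G:\bar\Delta\times\bar\Delta\to\cc^n$ be a $\calc^1$ map such that $G(\cdot,0)$ and all $G(\zeta,\cdot)$ solve \eqref{CR}. Assume that $|G_1|\le M$, and that $|A|+|dA|\le M$ within distance $1$ of the image of $G$. Let $|d_\zeta G|\le\Lambda$ and $|d_\xi G|\le\Lambda'$, where $\Lambda,\Lambda'\ge1$. Then for $0<\theta\le1/(C\Lambda')$ and every integer $N\ge\Lambda\theta^{-q}$ there is a disc $U$ with
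\[
|U(\zeta)-G(\zeta,\zeta^N)|\le C\Lambda'\theta,\qquad|dU(\zeta)|\le CN/\theta\qquad(\zeta\in\bar\Delta).
\]
\end{lem}

\prg{3.2. Pushing in the mean and pushing pointwise}

Let $\Omega\subset\cc^n$ be open, let $K\subset\bar\Delta\times\Omega$ be compact, and let $U:\bar\Delta\to\Omega$ be a disc. Write $\hat U(\zeta)=(\zeta,U(\zeta))$. A disc $U^*:\bar\Delta\to\Omega$ is a \emph{$(K,\eps)$-modification} of $U$ if $|U^*(0)-U(0)|<\eps$ and, for each $\zeta\in\bar\Delta$, either $|U^*(\zeta)-U(\zeta)|<\eps$ or both $\hat U(\zeta)$ and $\hat U^*(\zeta)$ lie within $\eps$ of $K$. Below, $D_v$ and $\call_v$ act in the variable $z$ only.

\begin{prop}\label{mean}
Let $\rho\in\calc^2(\bar\Delta\times\Omega)$, and suppose that $\call_v\rho>0$ on $K$ for some continuous $v:K\to\cc^n$. For every $\eps>0$ there is a $(K,\eps)$-modification $U^*$ of $U$ with
\[
m\{\hat U^*\in K\}<\eps,\qquad\int\rho(\hat U^*)\,dm>\int\rho(\hat U)\,dm-\eps .
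\]
\end{prop}

\begin{prop}\label{pointwise}
Let $\rho\in\calc^2([0,1]\times\bar\Delta\times\Omega)$, with $\pa\rho/\pa t=0$ off $[0,1]\times K$. Suppose that on $[0,1]\times K$ we have $\rho_{z_n}\ne0$, and that $D_v\rho=0$ and $\call_v\rho>0$ there for some continuous $v$. For every $\eps>0$ there is a $(K,\eps)$-modification $U^*$ of $U$ with $\rho(1,\hat U^*)>\rho(0,\hat U)-\eps$ on $\pa\Delta$.
\end{prop}

\begin{proof}[Proof of both propositions]
We may take $\eps$ small. Let $K'$ be the closed $\eps/2$-neighborhood of $K$. Suppose that $v^k,b^k$ are uniformly bounded $\calc^1$ fields supported in $K'$, with $b^k_1=0$. Starting with $U^0=U$, Lemma \ref{glue} gives discs $U^k$ such that
\[
\big|U^{k+1}(\zeta)-\calg\big(U^k(\zeta),\delta v^k,\delta^2b^k;\zeta^{N_k}\big)\big|\le\delta^3\quad\text{on }\bar\Delta .
\]
Here $v^k,b^k$ are evaluated at $\hat U^k(\zeta)$, and $N_k$ is as large as we wish. In one step a point of the graph moves by $O(\delta)$. It moves by at most $\delta^3$ if it is outside $K'$ or if $\zeta=0$. Fix $T$, and consider for each $\zeta$ the first and the last visit to $K'$. One sees that for small $\delta$ all $U^k$ with $k\le T\delta^{-2}$ are $(K,\eps)$-modifications of $U$. In particular they stay in a compact subset of $\Omega$ that does not depend on $T$ or $\delta$.

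For Proposition \ref{mean}, extend $v$, smooth it, cut it off and multiply it by a constant. We may then assume that it is supported in $K'$, with $\call_v\rho\ge0$ everywhere and $\call_v\rho\ge1$ on $K$. Take $v^k=v$ and $b^k=0$. For large $N_k$, \eqref{taylor} and the Riemann--Lebesgue lemma give
\[
\int\rho(\hat U^{k+1})\,dm\ge\int\rho(\hat U^k)\,dm+\delta^2m\{\hat U^k\in K\}-o(\delta^2).
\]
These integrals are bounded independently of $T$. So if $T$ is large and then $\delta$ is small, some $U^k$ has the required properties.

For Proposition \ref{pointwise}, smooth $v_1,\dots,v_{n-1}$ and solve $D_v\rho=0$ for $v_n$ near $[0,1]\times K$. Then cut off and multiply by a large constant. We get a $\calc^1$ field, supported over the interior of $K'$, with $D_v\rho=0$ and $\pa\rho/\pa t+\call_v\rho\ge0$ everywhere. Choose a $\calc^1$ field $b=(0,\dots,0,b_n)$, supported over $K'$, with $|Q_v\rho+b_n\rho_{z_n}|<\eps/4$. Let $\delta^{-2}$ be an integer, and let $v^k,b^k$ be the values of $v,b$ at $t_k=k\delta^2$. By \eqref{taylor},
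\[
\rho(t_{k+1},\hat U^{k+1})\ge\rho(t_k,\hat U^k)-\tfrac12\eps\delta^2-o(\delta^2)\quad\text{on }\pa\Delta .
\]
It remains to sum over $k<\delta^{-2}$.
\end{proof}

\section{Failure of Boundary Uniqueness}

\prg{4.1. The structure}

Assume that \eqref{osgood} fails, and put
\[
\lambda(s)=10^{-2}\min\{L(s/2),s^2\}.
\]
This function is non-decreasing for $s>0$, and $\int^\infty ds/\lambda(s)<+\infty$. Under \eqref{KO} we also have $\int^\infty ds/\sqrt{s\lambda(s)}<+\infty$.

The structure of Theorem \ref{sharp} will be $J=J_{(0,F(z_2))}$ on $\cc^2$, for a suitable $F$. To describe pairs of $J$-holomorphic maps we work in $\cc^3$ with
\begin{equation}\label{A3}
A(z)=\big(0,\ F(z_2),\ F(z_2+z_3)-F(z_2)\big).
\end{equation}
If $U$ solves \eqref{CR}, then $u_1=(U_1,U_2)$ and $u_2=(U_1,U_2+U_3)$ are $J$-holomorphic. So we look for a solution with $U_3(0)\ne0$ and with $U_3=0$ on a large part of $\pa\Delta$. Let $\Omega=\{z_3\ne0\}$ and $s=-\log|z_3|$.

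\begin{lem}\label{key}
There are a bounded function $F\in\calc^{1,\omega}\cap\calc^{1,1/2}$ with bounded first derivatives, a smooth function $S$ on $\Omega$ with $|S-s|\le1$, a continuous function $c$ on $\Omega$ with $|c|\le1$, and a number $s_*$ with the following properties. At the points where $s\ge s_*$, for $\eta\in\cc$ and $v=(c,1,-z_3\eta)$,
\begin{itemize}
\item[(a)] $D_vS=\alpha_1\eta+\alpha_0$, where $\alpha_1=-z_3S_{z_3}$ and $|\alpha_0|\le\frac14\le|\alpha_1|$;
\item[(b)] $\call_vS\ge\lambda(s)$ whenever $|\eta|\le\lambda(s)$.
\end{itemize}
\end{lem}

\begin{proof}
\step1 \emph{Definition of $F$.} Let
\[
t_k=\min\{t\ge0:L(t)\ge10^k\},\qquad s_k=t_k+k^2,\qquad r_k=e^{-s_k}.
\]
Then $r_k\le e^{-k^2}$, $r_{k+1}\le e^{-2k}r_k$ and $10^kr_k\le\omega(r_k)$. Let $\Phi(x+iy)=-2\cos x-2i\cos y$, so that $\Phi_z=\sin x+\sin y$ is real. Put
\[
F(z)=\sum_{k\ge k_0}i^k10^kr_k^2\,\Phi(z/r_k).
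\]
The factors $i^k$ will prevent cancellation between consecutive scales. The integer $k_0$ is large, and $o(\cdot)$ refers to $k_0\to\infty$, uniformly in $k\ge k_0$.

Clearly $F\in\calc^{1,1/2}$ and $\|F\|_{\calc^1}=o(1)$. For each $k\ge k_0$,
\begin{equation}\label{dF}
|dF(z+w)-dF(z)|\le C\sum_j10^j\min(|w|,r_j)\le C\big(10^k|w|+10^{k+1}r_{k+1}\big).
\end{equation}
If $r_{k+1}\le|w|\le r_k$, this is at most $C\omega(|w|)$, because $\omega(r)$ is non-decreasing and $\omega(r)/r$ is non-increasing. If $|w|\ge r_{k_0}$, the sum is at most $C10^{k_0}r_{k_0}\le C\omega(|w|)$. Thus $F\in\calc^{1,\omega}$.

\step2 \emph{The Levi form of $s$.} Use locally the coordinate $\phi=-\log z_3$, so that $s=\re\phi$. In the coordinates $(z_1,z_2,\phi)$ the equation keeps the form \eqref{CR}, with $A=(0,F,H)$, where
\[
H=-\frac{F(z_2+z_3)-F(z_2)}{z_3}.
\]
The vector $v$ becomes $(c,1,\eta)$. Therefore $D_vs=\frac12(\eta+c\bar H)$ and
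\[
\call_vs=\re\Big(\bar c\,\big(H_{z_2}+c\bar FH_{\bar z_2}+\eta H_\phi+c\bar HH_{\bar\phi}\big)\Big).
\]
The functions $H$, $H_\phi$ and $H_{\bar\phi}$ are bounded by $C\|F\|_{\calc^1}=o(1)$.

Let $I_k=[s_k+5,s_{k+1}+6]$. For $s\in I_k$ we have $e^{-6}r_{k+1}\le|z_3|\le e^{-5}r_k$, so \eqref{dF} gives $|H_{z_2}|+|H_{\bar z_2}|\le C10^k$. Choose $c=H_{z_2}/(1+|H_{z_2}|)$. Then $\bar cH_{z_2}\ge|H_{z_2}|-1$, and
\begin{equation}\label{Ls}
\call_vs\ge|H_{z_2}|-o(10^k)\qquad(s\in I_k,\ |\eta|\le10^k).
\end{equation}

To bound $|H_{z_2}|$ from below, take the real part of
\[
i^{-k}\,\frac{F_z(z_2+z_3)-F_z(z_2)}{|z_3|}.
\]
Only the scales $j\equiv k\pmod 2$ contribute. The scales $j\le k-2$ contribute at most $10^k\sqrt2/99$ in modulus. The scales $j\ge k+2$ contribute at most $C\sum_{j\ge k+2}10^jr_j/r_{k+1}=o(10^k)$. Up to an error $e^{-5}10^k$, the scale $k$ contributes $10^k\Gamma(z_2/r_k,\vartheta)$, where
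\[
\vartheta=\arg z_3,\qquad\Gamma(x+iy,\vartheta)=\cos\vartheta\cos x+\sin\vartheta\cos y .
\]
Since $|\Gamma|\ge\frac12\Gamma^2$, we obtain
\begin{equation}\label{Hz}
|H_{z_2}|\ge10^k\Big(\tfrac12\Gamma^2(z_2/r_k,\vartheta)-\tfrac1{20}\Big)\qquad(s\in I_k).
\end{equation}

\step3 \emph{Correction of $s$.} For each $\vartheta$ the mean of $\Gamma^2$ in $(x,y)$ is $\frac12$. So there is a real trigonometric polynomial $\psi(z,\vartheta)$ with $\psi_{z\bar z}=\frac14-\frac12\Gamma^2$. Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,5]$ and to $1$ on $[6,\infty)$. The functions $\chi_k(s)=\chi(s-s_k)-\chi(s-s_{k+1})$, $k\ge k_0$, are supported in $I_k$. They form a partition of unity for $s\ge s_*:=s_{k_0}+6$. Put
\[
S=s+\sigma,\qquad\sigma=\sum_{k\ge k_0}\chi_k(s)\,10^kr_k^2\,\psi(z_2/r_k,\vartheta).
\]
Then $|\sigma|\le1$. Given $s\ge s_*$, let $k\ge k_0$ be the least index with $s\in I_k$. Only the terms $k$ and $k+1$ occur in $\sigma$. The first derivatives of $\sigma$, and its second derivatives involving $\phi$ or $\bar\phi$, are $O(10^kr_k)$. The other second derivatives are $O(10^k)$. This gives (a), with $\alpha_1=\frac12+o(1)$ and $\alpha_0=o(1)$.

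For $|\eta|\le10^k$ the same bounds give
\[
\call_v\sigma=\sigma_{z_2\bar z_2}+O(10^k|F|)+O(10^{3k}r_k)=\sigma_{z_2\bar z_2}+o(10^k).
\]
Together with \eqref{Ls} and \eqref{Hz} this yields
\begin{align*}
\call_vS&\ge\sum_{j=k}^{k+1}\chi_j(s)\Big(|H_{z_2}|+10^j\psi_{z\bar z}(z_2/r_j,\vartheta)\Big)-o(10^k)\\
&\ge\tfrac15\,10^k-o(10^k)\ge10^{k-1}.
\end{align*}
Finally $s\le s_{k+1}+6$, so either $s/2<t_{k+1}$ or $s\le2(k+1)^2+12$. In both cases $\lambda(s)\le10^{k-1}$. This proves (b).
\end{proof}

Write $z'=(z_1,z_2)$. For a function $g$ of $z'$ alone and for $v$ as in the lemma, we have, uniformly in $\eta$,
\begin{equation}\label{zprime}
|D_vg|\le C|dg|,\qquad|\call_vg|\le C(|dg|+|d^2g|).
\end{equation}

\prg{4.2. Agreement on a set of positive length}

Since $1/\lambda$ is monotone and integrable at infinity, there is a smooth decreasing function $\Theta$ on $\rr$ with $\Theta(+\infty)=0$, $\Theta(x)\ge e^{-x}$, and $-\Theta'(x)\ge1/\lambda(x-1)$ for large $x$. Put $\tau=\Theta(S)$. Then $|z_3|\le e\tau$, and $\tau\to0$ uniformly as $z_3\to0$. Take $\eta=-\alpha_0/\alpha_1$ in Lemma \ref{key}, so that $|\eta|\le1$ and $D_vS=0$. Wherever $\tau$ is small we have
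\[
\call_v\tau=\Theta'(S)\,\call_vS\le-1 .
\]

We construct discs $U^j:\bar\Delta\to\Omega$ for $j\ge j_0$, with $j_0$ large, and put
\[
E_j=\{\zeta\in\pa\Delta:\tau(U^j(\zeta))<8^{-j}\}.
\]
Start with a constant $U^{j_0}=(0,0,w_0)$, where $w_0\ne0$ is so small that $E_{j_0}=\pa\Delta$. Given $U^j$, write $p_j=(U^j_1,U^j_2)$ and set
\[
h(\zeta,z)=\tau(z)+\kappa|z'-p_j(\zeta)|^2,\qquad K=\{h\le4^{-j},\ \tau\ge8^{-j-1}\}.
\]
The set $K$ is compact in $\bar\Delta\times\Omega$. By \eqref{zprime}, $\call_vh<0$ on $K$ for a small $\kappa>0$ independent of $j$. Let $U^{j+1}$ be the $(K,\eps_j)$-modification given by Proposition \ref{mean} for $\rho=-h$.

Under this modification $(h-4^{-j})^+$ changes by $o(1)$ as $\eps_j\to0$, uniformly in $\zeta$. Hence
\begin{align*}
\int\min\big(h(\hat U^{j+1}),4^{-j}\big)dm&\le\int\min\big(\tau(U^j),4^{-j}\big)dm+o(1)\\
&\le8^{-j}+4^{-j}(1-m(E_j))+o(1).
\end{align*}
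If $\zeta\notin E_{j+1}$ and $\hat U^{j+1}(\zeta)\notin K$, then $h(\hat U^{j+1}(\zeta))>4^{-j}$. So the left side is at least $4^{-j}(1-m(E_{j+1})-\eps_j)$. For small $\eps_j$ we conclude that
\[
m(E_{j+1})\ge m(E_j)-2^{1-j}.
\]

On $K$ we have $|z'-p_j(\zeta)|+|z_3|\le C2^{-j}$. Thus $|U^{j+1}-U^j|\le C2^{-j}$ on $\bar\Delta$. We also require $\sum\eps_j<|w_0|$. The discs converge uniformly on $\bar\Delta$ to a solution $U$ with $|U|\le C2^{-j_0}$ and $U_3(0)\ne0$. The function $U_3$ vanishes on $\limsup E_j$, a set of measure at least $1-2^{2-j_0}$. This proves the first part of Theorem \ref{sharp}. \qed

\smallskip
By the theorem quoted in \S2.3, this also shows that the $J_A$-complex hyperplane $\{z_3=0\}$ is not locally complete pluripolar for the $\calc^{1,\omega}$ structure given by \eqref{A3}. So Theorem \ref{polar} is false for every $\omega$ violating \eqref{osgood}.

\prg{4.3. Agreement on the whole circle}

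Assume \eqref{KO}. For a large constant $B$ put $d_j=B\sqrt{2^j/\lambda(2^{j-2})}$. By the monotonicity of $\lambda$ we have $\sum d_j<+\infty$. Take $j_0$ large, so that in particular $d_j\le1$ for $j\ge j_0$. We construct discs $U^j:\bar\Delta\to\Omega$ with $S(U^j)>2^j$ on $\pa\Delta$, starting again from a constant $(0,0,w_0)$.

Fix a smooth function $\mu\ge0$ with compact support in $(\frac12,\infty)$, such that $\mu=1$ on $[1,2]$ and $\mu'\ge-\frac12$. Fix a smooth $\chi:\cc^2\to[0,1]$ supported in the unit ball, with $\chi(0)=1$. Given $U^j$, write $R=2^j$, $d=d_j$, $p_j=(U_1^j,U_2^j)$ and put
\[
\rho(t,\zeta,z)=S+(1-t)\,R\,\mu(S/R)\,\chi\big((z'-p_j(\zeta))/d\big).
\]
This function does not depend on $t$ outside the compact set
\[
K=\{S/R\in\operatorname{supp}\mu,\ |z'-p_j(\zeta)|\le d\}.
\]
Regarded as a function of $S$ and $z'$, it satisfies
\begin{gather*}
\tfrac12\le\rho_S\le C,\qquad|\rho_{SS}|\le C/R,\qquad|\rho_{Sz'}|\le C/d,\\
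|\rho_{z'}|\le CR/d,\qquad|\rho_{z'z'}|\le CR/d^2 .
\end{gather*}
The constants here and in the next two estimates do not depend on $B$ or $j$.

On $K$ we have $s\ge R/4$ and $\rho_{z_3}=\rho_SS_{z_3}\ne0$. By Lemma \ref{key}(a), the equation $D_v\rho=0$ determines $\eta$ continuously on $[0,1]\times K$. By \eqref{zprime},
\[
|D_vS|+|\eta|\le CR/d\le CB^{-2}\lambda(R/4).
\]
For large $B$, Lemma \ref{key}(b) therefore applies, and the chain rule gives
\[
\call_v\rho\ge\tfrac12\lambda(R/4)-CR/d^2=\big(\tfrac12-CB^{-2}\big)\lambda(R/4)>0 .
\]
On $\pa\Delta$ we have $\rho(0,\hat U^j)=S+R\mu(S/R)>2R$, and $\rho(1,\cdot)=S$. So for small $\eps_j$ Proposition \ref{pointwise} gives a $(K,\eps_j)$-modification $U^{j+1}$ with $S(U^{j+1})>2^{j+1}$ on $\pa\Delta$.

The definition of $K$ shows that $|U^{j+1}-U^j|\le C(d_j+e^{-R/4})$ on $\bar\Delta$, if $\eps_j$ is small. Choose $\sum\eps_j<|w_0|$. The discs converge uniformly to a solution $U$ with $U_3(0)\ne0$ and $U_3=0$ on $\pa\Delta$. Its supremum norm tends to $0$ as $j_0\to\infty$. Theorem \ref{sharp} is proved. \qed

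\section{Blaschke Sums for a Pair of Mappings}

\prg{5.1. The upper bound: proof of Theorem \ref{bla}}

Embed $X$ smoothly in some $\rr^N$. Let $u$ be bounded and let $\rho$ be the corresponding strictly $J$-psh function. For small $\eps$ the functions $\rho\pm\eps x_l$ and $\rho-\eps|x|^2$ are $J$-psh near $\overline{u(\Delta)}$. Hence, as measures,
\[
2|\pa u|^2=\pa\db|u|^2-2u\cdot\pa\db u\le C\,\pa\db(\rho\circ u).
\]
The subharmonic function $\rho\circ u$ is bounded from above, so its Riesz measure integrates $1-|\zeta|$. Consequently the function $g=C(|du_1|+|du_2|)$ satisfies
\begin{equation}\label{LP}
\int_\Delta(1-|\zeta|)\,g^2<+\infty .
\end{equation}

Let $\Pi(x)$ be the orthogonal projection onto $T_xX$. Put $P(x)=(1-iJ(x))\Pi(x)$, extended $\cc$-linearly to $\cc^N$. Then $P$ is locally Lipschitz, and $P(u)\db u=0$ for every $J$-holomorphic $u$. Set
\[
W=\big(P(u_1)(u_1-u_2),\ |u_1-u_2|^2\big).
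\]
On compact subsets of $X$ we have $|(1-\Pi(x))(x-x')|\le C|x-x'|^2$. Hence $|W|$ is comparable to $|u_1-u_2|$. Moreover
\[
\db\big(P(u_1)(u_1-u_2)\big)=\db(P(u_1))\,(u_1-u_2)+\big(P(u_2)-P(u_1)\big)\db u_2 .
\]
So $|\db W|\le g|W|$, if the constant in $g$ is large enough.

By the similarity principle (see \cite[\S4.1]{Ro3}), $W$ is locally the product of a continuous invertible matrix and a holomorphic vector. Its zeros $\zeta_k$ are thus isolated, and $\ell=\log|W|^2$ is locally integrable. Apply \eqref{id2} to the map $(W,\eps)$ and let $\eps\to0$. We find that $\pa\db\ell-2\re\pa b_0+g^2$ is a positive measure, where $|b_0|\le g$. Locally this measure has a potential that differs from $\ell$ by a continuous function. Since $\ell\le\log|\zeta-\zeta_k|^2+C$ near $\zeta_k$, its mass at $\zeta_k$ is at least $\pi$. Thus
\[
\pa\db\ell\ge\pi\sum_k\delta_{\zeta_k}+2\re\pa b_0-g^2 .
\]
Integrate this against $\log^+\big(r/\max(|\zeta|,\frac12)\big)$, as in Jensen's formula. Using \eqref{LP} we get
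\[
\sum_{1/2<|\zeta_k|<r}\log\frac r{|\zeta_k|}-\int\log|W(r\zeta)|\,dm\le C+C\int_{|\zeta|<r}g .
\]
For each fixed $r_0<1$, the Cauchy--Schwarz inequality gives
\[
\int_{|\zeta|<r}g\le C(r_0)+\Big(2\pi\log\frac1{1-r}\Big)^{1/2}\Big(\int_{|\zeta|>r_0}(1-|\zeta|)g^2\Big)^{1/2}.
\]
By \eqref{LP}, the integral on the left is therefore $o(\log^{1/2}\frac1{1-r})$. Finally, $W$ is bounded, and $\log(r/|\zeta_k|)\ge\frac12(1-|\zeta_k|)$ for $|\zeta_k|<r^2$. This proves \eqref{growth}. \qed

\prg{5.2. A model disc in Rosay's structure}

The structure of Theorem \ref{nobla} is $J_{(0,\bar z_2)}$. Its discs are the pairs $(f,w)$ with
\begin{equation}\label{rosay}
\db f=0,\qquad\db w=\bar w\,\overline{f'} .
\end{equation}
Since $\pa\db w=|f'|^2w$, the function $|z|^2$ is strictly $J$-psh on all of $\cc^2$. So every solution with bounded image is bounded in the sense of \S1. The pair $(f,0)$ is also a solution, and it coincides with $(f,w)$ at the zeros of $w$. Solutions are preserved by the maps
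\begin{equation}\label{sym}
(f,w)\mapsto\big(a+(\bar b/b)f,\ bw\big),\qquad a\in\cc,\ b\in\cc\setminus\{0\}.
\end{equation}

\begin{lem}\label{model}
Let $0<\gamma<\frac12$. There is $C_0\ge1$ such that for every large integer $\nu$ there is a disc $(f_0,w_0)$ with center $(0,1)$ which satisfies
\[
|f_0|\le C_0,\qquad e^{-\nu}\le|w_0|\le C_0,\qquad|df_0|+|dw_0|\le\nu^{C_0\nu}\quad\text{on }\bar\Delta,
\]
and $\int\log(1/|w_0|)\,dm\ge\nu^\gamma$.
\end{lem}

\begin{proof}
We use the coordinates $(z_1,\phi)$ with $z_2=e^{-\phi}$, and put $s=\re\phi$. The equation is then \eqref{CR} with $A=(0,H)$, where $H=-e^{\phi-\bar\phi}$. Both $A$ and $dA$ are bounded. The discs will be pushed in directions where $|\pa\phi|$ is comparable to $s|f'|$, which are the directions exploited in \cite{Ro2}.

\step1 \emph{Small discs.} Fix a small $\alpha\in(0,\frac1{50})$, and let $y=1-\alpha^2|z_1|^2$. Put $\rho=s^\alpha y^2$ where $s$ and $y$ are positive, and $\rho=0$ elsewhere. Along a solution with $f'\ne0$ write $t=H\pa s/(sf')$. From $\pa H=2H\pa s-2f'$ we get
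\[
\pa\db s=2(s\re t-1)|f'|^2 .
\]
Where $y>0$ we have $|(y^2)_{z_1}|\le2\alpha y$ and $(y^2)_{z_1\bar z_1}=\alpha^2(2-4y)$. If also $s\ge8$ and $|t-1|\le\frac12$, then
\begin{align*}
\frac{\pa\db\rho}{s^\alpha|f'|^2}&\ge\alpha y^2\Big(2\re t-|t|^2-\frac2s\Big)-4\alpha^2|t|y+\alpha^2(2-4y)\\
&\ge\frac\alpha2y^2-10\alpha^2y+2\alpha^2\ge\alpha^2 .
\end{align*}

Let $\rho(p)\ge2$, so that $s(p)\ge2^{1/\alpha}$ and $y(p)\ge1/s(p)$. Put $v(p)=\big(H(p)/(2s(p)),1\big)$. By Lemma \ref{small}, along $\calg(p,\delta'v(p),0;\cdot)$ with $\delta'>0$ we have $t=1+O(\delta'+1/s(p))$, with an absolute constant. As $\alpha$ is small, we can fix $\delta>0$ such that for $0<\delta'\le\delta$ this disc has $|t-1|\le\frac12$, stays within $\frac12$ of $p$, and stays in $\{y>0\}$.

Let $\mu:\rr\to[0,1]$ be smooth, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Define
\[
\calg_p(\xi)=\calg\big(p,\delta\mu(\rho(p))v(p),0;\xi\big),
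\]
which is the constant $p$ when $\rho(p)\le2$. For some $\kappa>0$ and all $p$,
\begin{equation}\label{gain}
\int\rho(\calg_p(\xi))\,dm(\xi)\ge\rho(p)+\kappa\,s(p)^{\alpha-2}\,\mathbf 1_{\{\rho(p)\ge3\}} .
\end{equation}

\step2 \emph{Iteration.} Constants may now depend on $\alpha$. Let $s_0=5^{1/\alpha}$ and $U^0\equiv(0,s_0)$. For $k<\nu$ obtain $U^{k+1}$ from Lemma \ref{glue}, applied to $G(\zeta,\xi)=\calg_{U^k(\zeta)}(\xi)$ with
\[
\Lambda=C\nu(1+\sup|dU^k|),\quad\Lambda'=C,\quad\theta=\nu^{-3},\quad N=\lceil\Lambda\theta^{-q}\rceil .
\]
In one step a point moves by at most $\frac12+C\nu^{-3}$. It moves by at most $C\nu^{-3}$ if $\rho\le2$ there. By induction, all the discs satisfy
\[
|z_1|\le\alpha^{-1}+1,\qquad1\le s\le s_0+\tfrac12\nu+1 .
\]
Near this region $|d\rho|\le C\nu$, which justifies the choice of $\Lambda$. It follows that $|dU^k|\le\nu^{C\nu}$.

Divide $\pa\Delta$ into $N$ equal arcs. On each of them $\zeta^N$ runs once around the circle. So the mean of $\rho(G(\zeta,\zeta^N))$ differs from the mean of $\rho\circ G$ over the torus by at most $C\nu\Lambda/N\le C\nu^{-2}$. With $E_k=\{\zeta\in\pa\Delta:\rho(U^k(\zeta))\ge3\}$, \eqref{gain} gives
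\begin{equation}\label{iter}
\int\rho(U^{k+1})\,dm\ge\int\rho(U^k)\,dm+\kappa\int_{E_k}s(U^k)^{\alpha-2}dm-C\nu^{-2}.
\end{equation}
Since $\rho(U^0)=5$, all the means of $\rho(U^k)$ are at least $4$. Hence $\int_{E_k}s(U^k)^\alpha dm\ge1$. Let $B=\max_{k\le\nu}\int s(U^k)\,dm$. H\"older's inequality gives
\[
\int_{E_k}s(U^k)^{\alpha-2}dm\ge B^{-2/(1-\alpha)}.
\]
Summing \eqref{iter} we get
\[
\kappa\nu B^{-2/(1-\alpha)}\le\int\rho(U^\nu)\,dm\le B^\alpha .
\]
If $\alpha$ was chosen so that $\alpha+\frac2{1-\alpha}<\frac1\gamma$, then $B\ge2\nu^\gamma$ for large $\nu$. Take the disc on which $B$ is attained, return to the coordinate $z_2$, and move the center to $(0,1)$ by \eqref{sym}. The center was within $C\nu^{-2}$ of $(0,e^{-s_0})$, so the resulting disc has all the stated properties.
\end{proof}

\prg{5.3. Proof of Theorem \ref{nobla}}

We may assume $\gamma>0$. Fix $\gamma_1\in(\gamma,\frac12)$, and use Lemma \ref{model} with the exponent $\gamma_1$. Choose closed arcs $I_j\subset\pa\Delta$ with pairwise disjoint neighborhoods $O_j\subset\bar\Delta\setminus\{0\}$ that shrink to the point $1$. Start with the constant disc $(0,w_*)$, where $w_*=1/(100C_0)$.

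At stage $j$ the disc will be changed by a uniformly bounded amount on $O_j$ and arbitrarily little elsewhere. So we may assume that the current disc $(f,w)$ is within $w_*/2$ of $(0,w_*)$ on $O_j$. Let $\chi$ be a smooth function supported in $O_j$, with $0\le\chi\le1$ and $\chi=1$ near $I_j$. Take $\nu$ large. The constants in $O(\cdot)$ may depend on $j$.

\step1 \emph{Attaching the model.} Put
\[
G(\zeta,\xi)=\Big(f(\zeta)+\frac{\overline{w(\zeta)}}{w(\zeta)}f_0(\chi(\zeta)\xi),\ \ w(\zeta)\,w_0(\chi(\zeta)\xi)\Big)
\]
on $O_j$, and $G=(f,w)$ elsewhere. By \eqref{sym}, Lemma \ref{glue} applies, with $\Lambda,\Lambda'\le\nu^{O(\nu)}$. For a suitable $N_1$ with $\nu\le N_1\le\nu^{O(\nu)}$ it gives a disc $(\tilde f,\tilde w)$ within $e^{-2\nu}$ of $G(\zeta,\zeta^{N_1})$, whose derivatives are at most $\nu^{O(\nu)}$. On $I_j$ we have
\[
\tfrac14w_*e^{-\nu}\le|\tilde w(\zeta)|\le3w_*|w_0(\zeta^{N_1})|\le e^{-2}.
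\]
Full periods of $\zeta^{N_1}$ cover at least half of $I_j$, so
\begin{equation}\label{big}
\int_{I_j}\log\frac1{|\tilde w|}\,dm\ge\tfrac12m(I_j)\,\nu^{\gamma_1}.
\end{equation}

\step2 \emph{Creating zeros.} Apply Lemma \ref{glue} to $(\tilde f(\zeta),\tilde w(\zeta)+\chi(\zeta)\xi)$, again with error at most $e^{-2\nu}$. Use an even $N\le\nu^{O(\nu)}$ with $N\ge\nu e^{2\nu}(1+\sup|d\tilde w|)$. Denote the new disc by $(f^*,w^*)$.

Let $\zeta_0\in I_j$ satisfy $\zeta_0^{N/2}=1$, and let $t_0$ be the principal value of $\log(-\tilde w(\zeta_0))$. Then $\re t_0\le-2$ and $|t_0|\le2\nu$. For $|t-t_0|\le1$,
\[
w^*(\zeta_0e^{t/N})=\tilde w(\zeta_0)\big(1-e^{t-t_0}\big)+O(e^{-2\nu}).
\]
The first term dominates on $|t-t_0|=1$. So $w^*$ has winding number one along the boundary of
\[
Z(\zeta_0)=\{\zeta_0e^{t/N}:|t-t_0|\le1\}\subset\Delta .
\]
These sets are pairwise disjoint, since the arguments of the points $\zeta_0$ are $4\pi/N$ apart. On $Z(\zeta_0)$ we have
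\[
1-|\zeta|\ge\frac1{4N}\log\frac1{|\tilde w(\zeta_0)|}\ge\frac1{2N}.
\]
By the choice of $N$, the Riemann sum $\frac2N\sum_{\zeta_0}\log(1/|\tilde w(\zeta_0)|)$ differs from the integral in \eqref{big} by at most $1$.

Put $r_j=1-1/(3N)$. Every continuous function close enough to $w^*$ on the sets $Z(\zeta_0)$ has a zero in each of them. These zeros lie in $\{|\zeta|<r_j\}$, and their Blaschke sum is at least $\frac1{16}m(I_j)\nu^{\gamma_1}-1$. Since $\log\frac1{1-r_j}=O(\nu\log\nu)$, this sum exceeds $j\log^\gamma\frac1{1-r_j}$ for large $\nu$.

\smallskip
Outside $O_j$ the disc has changed by at most $2e^{-2\nu}$. If $\nu$ grows fast enough with $j$, the discs converge locally uniformly in $\Delta$ to a bounded solution $(f,w)$ of \eqref{rosay}, with $w(0)\ne0$ and with all the above winding numbers preserved. The mappings $(f,w)$ and $(f,0)$ are as required. \qed

\section{Appendix}

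\prg{6.1. Small discs: proof of Lemma \ref{small}}

This is the classical construction of Nijenhuis and Woolf \cite{NW}. Let $T$ be the Cauchy--Green operator of $\Delta$, and put $T_0e=Te-(Te)(0)$. Recall that $T$ is bounded from $L^\infty$ to $\calc^{1/2}(\bar\Delta)$ and from $\calc^{1/2}(\bar\Delta)$ to $\calc^{1,1/2}(\bar\Delta)$. For small $a,b$ the contraction principle in $\calc^0(\bar\Delta)$ solves
\begin{equation}\label{fix}
\calg=p+a\xi+b\xi^2+\bar a_1T_0[A(\calg)].
\end{equation}
Since $\calg_1=p_1+a_1\xi$, this is a solution of \eqref{CR}. Also $\mathcal R=T_0[A(\calg)]$ is bounded in $\calc^{1,1/2}(\bar\Delta)$.

By the implicit function theorem, $\calg$ is a $\calc^1$ function of $(p,a,b)$ with values in $\calc^0(\bar\Delta)$, with bounded derivative. Being locally bounded in $\calc^{1,1/2}$, it is also continuous with values in $\calc^1(\bar\Delta)$. So it is $\calc^1$ in all variables.

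The operator $T_0$ sends $1,\xi,\bar\xi$ to $\bar\xi,|\xi|^2,\frac12\bar\xi^2$. Two substitutions in \eqref{fix} give
\begin{multline*}
\calg(p,\delta v,\delta^2b;\xi)=p+\delta\big(v\xi+\bar v_1A(p)\bar\xi\big)\\
+\delta^2\big(b\xi^2+\bar v_1(D_vA)|\xi|^2+\tfrac12\bar v_1(\overline{D_v}A)\bar\xi^2\big)+o(\delta^2).
\end{multline*}
Now \eqref{taylor} follows from Taylor's formula. \qed

\prg{6.2. Attaching discs: proof of Lemma \ref{glue}}

\step1 \emph{A weighted Cauchy operator.} For an integer $\beta\ge2$ put $\|e\|_\beta=\sup(1-|\zeta|^2)^\beta|e(\zeta)|$. We use the standard weighted kernel (cf.\ \cite{BA})
\[
T_\beta e(z)=\frac1\pi\int_\Delta\frac{e(\zeta)}{z-\zeta}\Big(\frac{1-|\zeta|^2}{1-\bar\zeta z}\Big)^{2\beta-1}dx\,dy,\qquad\zeta=x+iy,
\]
which satisfies $\db T_\beta e=e$. Let $t=|z-\zeta|/|1-\bar\zeta z|$, and let $d\sigma=(1-|\zeta|^2)^{-2}dx\,dy$ be the invariant measure. Then
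\begin{equation}\label{kernel}
(1-|z|^2)^\beta|T_\beta e(z)|\le\frac1\pi\int_\Delta\frac{(1-t^2)^\beta}t\,(1-|\zeta|^2)^{\beta+1}|e(\zeta)|\,d\sigma .
\end{equation}
Hence $\|T_\beta e\|_\beta\le c_\beta\|e\|_{\beta+1}$, where $c_\beta=2\int_0^1(1-t^2)^{\beta-2}dt$ tends to $0$ as $\beta\to\infty$. Fix $\beta$ with $4M(M+1)c_\beta\le\frac12$, and put $q=2\beta+2$.

The kernel $(1-t^2)^\beta/t$ belongs to $L^{4/3}$ near its pole. Away from the pole it is integrable and varies by a bounded factor on hyperbolic discs of radius one. By H\"older's inequality, \eqref{kernel} therefore also gives
\begin{equation}\label{L4}
\|T_\beta e\|_\beta\le C\sup_Z\big\|(1-|\zeta|^2)^{\beta+1}e\big\|_{L^4(Z,d\sigma)},
\end{equation}
where $Z$ runs over these hyperbolic discs.

\step2 \emph{An approximate solution.} Put $\tau=\theta^q$, $d=\theta/N$ and $\eps=\Lambda'\theta$. Note that $\Lambda\le N\tau$, and that $\eps$ is as small as we please. Let $\chi:\rr\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
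\[
V(\zeta)=G\big(\zeta,\chi(|\zeta|^N/\tau)\zeta^N\big),\qquad E=\db V-A(V)\overline{\pa V_1}.
\]
Then $|V-G(\zeta,\zeta^N)|\le2\eps$ and $|dV|\le C\Lambda'N$.

Where $|\zeta|^N\le\tau$ we have $E=0$. Where $|\zeta|^N\ge2\tau$ the terms with $\xi$-derivatives of $G$ cancel, and $|E|\le C\Lambda$. In the remaining annulus $|\zeta|\ge\tau^\tau\ge\frac12$, so the second argument of $G$ has derivative $O(N\tau)$. Thus $|E|\le C\Lambda'N\tau$ everywhere, and $E$ is supported where $1-|\zeta|\le N^{-1}\log(1/\tau)$. It follows that
\[
\|E\|_{\beta+1}\le C\Lambda'N^{-\beta}\sqrt\tau=C\eps d^\beta .
\]

\step3 \emph{The first component.} Let $h_1=-T_\beta E_1$. Then $\|h_1\|_\beta\le C\eps d^\beta$, and $f=V_1+h_1$ is holomorphic. For $|\zeta|\le1-d/2$ we have $|h_1|\le C\eps\le\frac12$, so $|f|\le M+1$. By Cauchy's estimate,
\begin{equation}\label{bloch}
(1-|\zeta|^2)|f'(\zeta)|\le4(M+1)\quad\text{on }D=\{|\zeta|\le1-d\}.
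\end{equation}
By the interior $L^4$ estimate for $\db$, the right side of \eqref{L4} with $e=\pa h_1$ is at most $C(\|h_1\|_\beta+\|E\|_{\beta+1})\le C\eps d^\beta$.

\step4 \emph{The other components.} Let $A^\flat$, $E^\flat$, $h^\flat$ denote the components of index at least $2$, and write $h=(h_1,h^\flat)$. The map $V+h$ solves \eqref{CR} in the interior of $D$ if
\[
h^\flat=T_\beta\Big[\mathbf 1_D\Big(\big(A^\flat(V+h)-A^\flat(V)\big)\overline{f'}+A^\flat(V)\overline{\pa h_1}-E^\flat\Big)\Big].
\]
Consider the right side as an operator on the continuous maps $h^\flat$ with $\|h^\flat\|_\beta\le\frac12d^\beta$. For such maps $|h|\le1$ on $D$. By \eqref{bloch} and the choice of $\beta$, the operator has Lipschitz constant at most $\frac12$. By Steps 2 and 3 and by \eqref{L4}, its value at $0$ has norm at most $C\eps d^\beta$. For small $\eps$ it therefore has a fixed point, and $|h|\le C\eps$ on $D$.

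If $|\zeta_0|\le1-2d$, the oscillation of $V+h$ on $\{|\zeta-\zeta_0|<d\}$ is at most $C\eps$. Rescale this disc to $\Delta$. Equation \eqref{CR} and the interior estimates for $\db$ give first a $\calc^{1/2}$ bound and then a $\calc^{1,1/2}$ bound, depending only on $M$ and $n$. Hence $|d(V+h)(\zeta_0)|\le C/d$. The disc $U(\zeta)=(V+h)((1-2d)\zeta)$ has the required properties. \qed

\end{document}
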